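\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{stdhyp}{Standing Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\numberwithin{equation}{section}

\title[Euler method for Random ODEs with arbitrary noises]{The typical order of convergence of the Euler method for random ordinary differential equations driven by arbitrary noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H35 (Primary), 65L70, 65C30, 11M06 (Secondary)}
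\keywords{random ordinary differential equations, Euler method, Heun method, strong convergence, large sieve, Lindel\"of hypothesis, fractional Brownian motion}

\begin{abstract}
The classical error bound for the Euler method for a random ordinary differential equation $\mathrm{d}X_t/\mathrm{d}t=f(t,X_t,Y_t)$ with a $\theta$-H\"older noise has order $\theta$. Better orders have been obtained from special structures, such as the semi-martingale property. It is shown here that no structure is needed once a sparse set of resonant meshes is left out. For every noise of regularity $\theta\leq 1/2$ and every Lipschitz $f$, the error with $N$ uniform steps is at most $N^{-2\theta+o(1)}$ along a set of $N$ of density one. For $\theta>1/2$, the Heun method attains order $\theta+1/2$ in the same sense. These orders, and our bounds on the number of exceptional meshes, are optimal. When the step is an arbitrary real number, the optimal order for almost every step is exactly $1-\mu^{-1}(\theta)$, where $\mu$ is the growth exponent of the Riemann zeta function. This exceeds $2\theta$ for $\theta<1/2$, and it equals $\theta+1/2$ for all $\theta$ if and only if the Lindel\"of hypothesis holds. For smooth $f$ and $H$-self-similar noises with stationary increments and finite moments, including fractional Brownian motion, no exceptions occur: the Euler and Heun methods have orders $\min\{H+1/2,1\}$ and $H+1/2$. The proofs also give pathwise results and a doubling of the order of Lie splitting for the cubic Schr\"odinger equation with rough data.
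\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the \textbf{random ordinary differential equation (RODE)}
\begin{equation}\label{rode}
  \frac{\mathrm{d}X_t}{\mathrm{d}t}=f(t,X_t,Y_t),\qquad t\in I,
\end{equation}
with a given random initial value $X_0$ and a given noise $\{Y_t\}_{t\in I}$. Time is scaled so that $I=[0,1]$. For the theory and the applications of such equations, see \cite{HK}.

Take a step $0<h\leq1$ and the mesh $t_j=jh$, $0\leq j\leq 1/h$. Starting from $X^h_0=X_0$, form at each step the predictor
\[
  P_{j+1}=X^h_{t_j}+hf(t_j,X^h_{t_j},Y_{t_j}).
\]
The \emph{Euler method} sets $X^h_{t_{j+1}}=P_{j+1}$, and the \emph{Heun method} sets
\[
  X^h_{t_{j+1}}=X^h_{t_j}+\frac h2\Big(f(t_j,X^h_{t_j},Y_{t_j})+f(t_{j+1},P_{j+1},Y_{t_{j+1}})\Big).
\]
The strong error $\err_1$ and the mean-square error $\err_2\geq\err_1$ are
\[
  \err_a(h)=\max_{0\leq j\leq 1/h}\E\big[\|X_{t_j}-X^h_{t_j}\|^a\big]^{1/a},\qquad a=1,2.
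\]

For a $\theta$-H\"older noise, the classical bound on these errors is $Ch^\theta$ \cite{GK,HK,WCHK}. Kloeden and Rosa \cite{KR} found in many experiments that the convergence is faster. They proved that the Euler method has strong order $1$ for semi-martingale noises, under moment conditions and with $f$ twice differentiable in $y$. For a linear equation driven by a fractional Brownian motion they obtained order $\min\{H+1/2,1\}$. They left open the nonlinear fractional case, pathwise convergence with locally Lipschitz $f$, and the possibility of a gain for higher order methods.

Their proofs rest on stochastic calculus, which suggests that the improvement is a consequence of the probabilistic structure of the noise. Our purpose is to show that it takes place for \emph{every} noise, even a deterministic one, and to find its exact size. Order $\theta$ occurs only when the mesh resonates with the noise, and a fixed noise can resonate with very few meshes. The results are as follows.

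\begin{enumerate}
\item \emph{Steps $h=1/N$.} The classical bound says that the sequence $N^\theta\err_2(1/N)$ is bounded. Theorem \ref{thmN} says that
\[
  \sum_{N\geq1}\big(N^{\theta-\varepsilon}\err_2(1/N)\big)^q<\infty,\qquad q=\max\{2,1/\theta\},
\]
for every $\varepsilon>0$. Thus the order is $\min\{2\theta,\theta+1/2\}$ along a set of $N$ of density one. This holds for both methods if $\theta\leq1/2$, and for the Heun method if $\theta>1/2$. The function $f$ need only be Lipschitz, and for $\theta\leq1/2$ the noise may jump. The exponent $q$ and the order are optimal (Proposition \ref{propsharp}).

\item \emph{Arbitrary steps.} In a convergence test one picks a step $h_0$ and halves it repeatedly. Theorem \ref{thmreal} shows that the best order guaranteed for all noises and almost all $h_0$ is exactly
\[
  \rho(\theta)=1-\mu^{-1}(\theta),
\]
where $\mu(\sigma)$ is the exponent of growth of $\zeta(\sigma+\ii\tau)$ as $\tau\to\infty$. The convexity bound for $\zeta$ corresponds to the order $2\theta$, and the Lindel\"of hypothesis to the order $\theta+1/2$. For $\theta=1/4$, for instance, the order $1/4$ improves to $1/2$ for most $N$, and unconditionally to more than $0.63$ for almost all $h_0$.

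\item \emph{Stationary increments.} For smooth $f$ and noises with stationary increments and finite moments, the typical order is $\theta+1/2$ for every $\theta$. If the noise is also self-similar, there are no exceptional steps (Theorem \ref{thmstat}). This covers nonlinear equations driven by fractional Brownian motions and by non-Gaussian Hermite processes.

\item \emph{Further consequences.} The first two results hold path by path for locally Lipschitz $f$ (Theorem \ref{thmpath}). They also apply to Lie splitting for the cubic Schr\"odinger equation, which for most $N$ matches the order of the low-regularity integrator of Ostermann and Schratz \cite{OS} (Theorem \ref{thmnls}).
\end{enumerate}

Semi-martingales correspond to $\theta=1/2$. The order $1$ found in \cite{KR} is therefore shared, for most $N$ and up to a factor $N^{o(1)}$, by all noises of the same regularity. The semi-martingale property is what removes that factor and the exceptional meshes, which in general cannot be avoided.

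It is known that order $\theta+1/2$ can be reached by changing the method, namely by evaluating $f$ at an independent random time in each step; see \cite{JN,KW}. In the present work the methods are unchanged and the noise is only seen on a uniform mesh. The closest precedent is in quadrature. Bakhvalov \cite{Ba} proposed to randomize the number of nodes of a lattice rule. Kritzer, Kuo, Nuyens and Ullrich \cite{KKNU} obtained in this way order $\theta+1/2-\varepsilon$ for periodic integrands of smoothness $\theta>1/2$, and for $\theta\leq1/2$ after adding a random shift of the nodes. Section \ref{secres} adapts their divisor counting to partial sums of nonperiodic functions. The range $\theta\leq1/2$ without a shift, where the orders $2\theta$ and $\rho(\theta)$ appear, needs other arguments.

The main idea can be seen on the equation $\mathrm{d}X_t/\mathrm{d}t=g(t)$ with $g$ periodic and $\theta\leq1/2$. The error at time $1$ is the sum of the Fourier coefficients of $g$ at the nonzero multiples of $N$. An integer has few divisors, so different values of $N\in[M,2M)$ see almost disjoint sets of frequencies. The frequencies of size $K\geq M$ then contribute about $K^{1/2-\theta}/M$, in mean square over $N$. This grows with $K$. However, all these meshes together have only about $M^2$ nodes, and the frequencies above $M^2$ contribute at most about $M^{-2\theta}$ in the uniform norm. The two bounds meet at $M^{-2\theta}$. For real steps, the error is a multiplicative convolution in $h$, and its multiplier is $\zeta(s)$. This is the classical formula of M\"untz \cite[Section 2.11]{Ti}, familiar from the Nyman--Beurling approach to the Riemann hypothesis \cite{BD}.

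\section{Solutions and main assumptions}

Let $0<\theta\leq1$. A function $g$ from $I$ to a Banach space is called \emph{$\theta$-regular} if there are $c\geq0$ and a nondecreasing $A:I\to[0,1]$ such that
\begin{equation}\label{regular}
  \|g(t)-g(s)\|\leq c\,(A(t)-A(s))^\theta,\qquad s\leq t,
\end{equation}
where we require $A(t)=t$ if $\theta>1/2$. Every $\theta$-H\"older function is $\theta$-regular. For $\theta\leq1/2$, the condition means that $g$ has finite $1/\theta$-variation, as one sees by taking $A(t)$ proportional to the supremum of $\sum\|g(s_{i+1})-g(s_i)\|^{1/\theta}$ over the partitions of $[0,t]$.

\begin{stdhyp}\label{hyp}
The function $f:I\times\R^d\times\R^k\to\R^d$, the initial value and the noise satisfy the following conditions.
\begin{enumerate}
\item For some $L\geq0$ and all values of the arguments,
\begin{align*}
  \|f(t,x,y)-f(t,x',y')\|&\leq L(\|x-x'\|+\|y-y'\|),\\
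  \|f(t,x,y)-f(s,x,y)\|&\leq L(1+\|x\|+\|y\|)|t-s|.
\end{align*}
\item $\E[\|X_0\|^2]<\infty$.
\item The noise is jointly measurable, and $t\mapsto Y_t$ is a $\theta$-regular function with values in $L^2(\Omega;\R^k)$.
\end{enumerate}
\end{stdhyp}

No filtration is involved. Almost every path of the noise is square integrable, so \eqref{rode} has a unique pathwise solution in the sense of Carath\'eodory \cite[Section 2.1]{HK}. We write
\[
  G_t=f(t,X_t,Y_t),\qquad X_t=X_0+\int_0^tG_s\dd s.
\]
Gronwall's inequality gives $\sup_t\|X_t\|\leq C(1+\|X_0\|+\int_0^1\|Y_s\|\dd s)$. Hence $G$ is bounded in $L^2(\Omega)$, the solution is Lipschitz in $L^2(\Omega)$, and
\[
  \|G_t-G_s\|_{L^2}\leq C|t-s|+L\|Y_t-Y_s\|_{L^2}.
\]
Replacing $A(t)$ by $(A(t)+t)/2$, we obtain the following.

\begin{lemma}\label{lemG}
Under Standing Hypothesis \ref{hyp}, the function $t\mapsto G_t$ is $\theta$-regular with values in $L^2(\Omega;\R^d)$.
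\end{lemma}

\begin{remark}
Let $Y_t=Y_0+F_t+Z_t$, where $Y_0\in L^2$, $Z$ is a square-integrable martingale, and the variation $V_t$ of $F$ on $[0,t]$ satisfies $V_1\in L^2$. These are the noises of \cite{KR}, with a second moment on $Y_0$. They are $1/2$-regular, with $A(t)$ proportional to $\E[\|Z_t\|^2]+\E[V_1V_t]$.
\end{remark}

Throughout, $\cH$ is a complex Hilbert space, real spaces being complexified, and $M\geq1$ is a power of $2$. Constants $C,c>0$ may depend on $\varepsilon>0$ and on the data, but not on $h$, $N$ or $M$. Intervals may be open or closed at either end, and may be single points. \emph{Unless a method is named, a statement about the error refers to both methods if $\theta\leq1/2$, and to the Heun method if $\theta>1/2$.}

\section{Reduction of the global error to a quadrature error}

For a function $g$ on $I$ with values in a Banach space, define the local, accumulated and maximal errors of the trapezoidal rule by
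\begin{gather*}
  \ell_j(g)=\frac h2\big(g(t_j)+g(t_{j+1})\big)-\int_{t_j}^{t_{j+1}}g(s)\dd s,\\
  T_j(g)=\sum_{i<j}\ell_i(g),\qquad Q_h(g)=\max_{0\leq j\leq1/h}\|T_j(g)\|.
\end{gather*}
Each $\ell_j$ vanishes on affine functions, $Q_h$ is a seminorm, and $Q_h(g)\leq2\sup\|g\|$. By H\"older's inequality,
\begin{equation}\label{sumA}
  \sum_{0\leq i<\lfloor 1/h\rfloor}h\,(A(t_{i+1})-A(t_i))^\theta\leq h^\theta.
\end{equation}
Thus \eqref{regular} implies $Q_h(g)\leq ch^\theta$, which is the source of the classical order.

\begin{proposition}\label{propbasic}
Under Standing Hypothesis \ref{hyp}, let $a\in\{1,2\}$ and compute $Q_h(G)$ in $L^a(\Omega)$. Then
\[
  \err_a(h)\leq C\,Q_h(G)+\begin{cases}Ch&\text{for the Euler method,}\\ Ch^{1+\theta}&\text{for the Heun method.}\end{cases}
\]
\end{proposition}

\begin{proof}
Let $e_j=\|X_{t_j}-X^h_{t_j}\|_{L^a}$ and $D_i=G_{t_i}-f(t_i,X^h_{t_i},Y_{t_i})$, so that $\|D_i\|_{L^a}\leq Le_i$. For the Euler method,
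\[
  X_{t_j}-X^h_{t_j}=-T_j(G)+\frac h2(G_{t_j}-G_0)+h\sum_{i<j}D_i,
\]
so $e_j\leq Q_h(G)+Ch+Lh\sum_{i<j}e_i$. For the Heun method,
\[
  X_{t_j}-X^h_{t_j}=-T_j(G)+\frac h2\sum_{i<j}\Big(D_i+G_{t_{i+1}}-f(t_{i+1},P_{i+1},Y_{t_{i+1}})\Big).
\]
By Lemma \ref{lemG},
\[
  \|X_{t_{i+1}}-P_{i+1}\|_{L^a}\leq(1+Lh)e_i+Ch(A(t_{i+1})-A(t_i))^\theta.
\]
With \eqref{sumA}, this gives $e_j\leq Q_h(G)+Ch^{1+\theta}+Ch\sum_{i<j}e_i$. In both cases, the discrete Gronwall inequality finishes the proof.
\end{proof}

The function $G$ does not depend on $h$. It remains to study $Q_h(g)$, as $h$ varies, for one fixed function $g$ with values in a Hilbert space.

\section{Bounds on the resonances}\label{secres}

For a function $F$ of the step, $\langle F\rangle_M$ denotes either of the averages
\[
  \frac1M\sum_{M\leq N<2M}F(1/N),\qquad \frac1M\int_M^{2M}F(1/\nu)\dd\nu.
\]
The results of this section hold for both. We write $\chi_\lambda(t)=e^{2\pi\ii\lambda t}$, and we use the bound $\mathsf d(n)\leq Cn^\varepsilon$ for the number of divisors of $n$.

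\begin{lemma}\label{lemres}
For $\lambda\in\R$ and $\nu=1/h\in[M,2M]$,
\begin{equation}\label{onefreq}
  Q_h(\chi_\lambda)\leq C\,\frac{\min\{1,\lambda^2/M^2\}}{1+\dist(\lambda,\nu\Z)}.
\end{equation}
If $|\lambda|<M/2$, then $Q_h(\chi_\lambda)\leq C|\lambda|/M^2$. If $|\lambda|\geq M/2$, then
\begin{equation}\label{onefreqav}
  \langle Q_h(\chi_\lambda)\rangle_M\leq C|\lambda|^\varepsilon/M.
\end{equation}
\end{lemma}

\begin{proof}
We have $T_j(\chi_\lambda)=\ell_0(\chi_\lambda)\sum_{i<j}\chi_\lambda(t_i)$. The first factor is bounded by $Ch\min\{1,\lambda^2h^2\}$, and the geometric sum by $h^{-1}\min\{1,1/\dist(\lambda,\nu\Z)\}$. This proves the first two claims.

For the last one, let $\lambda\geq M/2$. Given $N\in[M,2M)$, let $n$ be a multiple of $N$ nearest to $\lambda$. Then $|n-\lambda|\leq M$ and $0\leq n\leq3\lambda$. Each $n\geq1$ arises from at most $\mathsf d(n)$ values of $N$, so
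\[
  \sum_{M\leq N<2M}\frac1{1+\dist(\lambda,N\Z)}\leq\frac M{1+\lambda}+\sum_{\substack{n\geq1\\|n-\lambda|\leq M}}\frac{\mathsf d(n)}{1+|n-\lambda|}\leq C\lambda^\varepsilon.
\]
For the continuous average, the substitution $x=\lambda/\nu$ gives
\[
  \int_M^{2M}\frac{\mathrm d\nu}{1+\dist(\lambda,\nu\Z)}\leq\frac{4M^2}\lambda\int_0^{\lambda/M}\frac{\mathrm dx}{1+M\dist(x,\Z)}\leq C\log(2M)\leq C\lambda^\varepsilon.\qedhere
\]
\end{proof}

A $2$-periodic, locally square-integrable function $v:\R\to\cH$ has a Fourier series $\sum c_\lambda\chi_\lambda$, with $\lambda\in\frac12\Z$. For $K=\frac12,1,2,4,\ldots$, set $\beta_K(v)^2=\sum_{K\leq|\lambda|<2K}\|c_\lambda\|^2$. In this range of $\lambda$ we have $|\chi_\lambda(1/(4K))-1|\geq1$, so Parseval's identity gives
\begin{equation}\label{betaK}
  \beta_K(v)^2\leq\int_0^2\big\|v\big(t+\tfrac1{4K}\big)-v(t)\big\|^2\dd t.
\end{equation}

\begin{lemma}\label{lemfourier}
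If $v$ is continuous and $2$-periodic and $\sum_KK^{1/2}\beta_K(v)<\infty$, then
\[
  \langle Q_h(v)^2\rangle_M^{1/2}\leq\frac CM\sum_KK^{1/2+\varepsilon}\min\{1,K/M\}\,\beta_K(v),
\]
where $C$ depends only on $\varepsilon$.
\end{lemma}

\begin{proof}
The Fourier series converges absolutely and uniformly to $v$. By Minkowski's inequality, it is enough to treat one block $v_K=\sum_{K\leq|\lambda|<2K}c_\lambda\chi_\lambda$. If $K\leq M/4$, Lemma \ref{lemres} and the Cauchy--Schwarz inequality give $Q_h(v_K)\leq CK^{3/2}M^{-2}\beta_K$. If $K\geq M/2$, we use
\[
  Q_h(v_K)^2\leq\Big(\sum_{K\leq|\lambda|<2K}Q_h(\chi_\lambda)\Big)\Big(\sum_{K\leq|\lambda|<2K}\|c_\lambda\|^2Q_h(\chi_\lambda)\Big).
\]
The range of $\lambda$ is covered by $CK/M$ intervals of length $\nu$, so \eqref{onefreq} bounds the first factor by $C(K/M)\log(2M)$. By \eqref{onefreqav}, the average of the second factor is at most $CK^\varepsilon\beta_K^2/M$. Since $\log(2M)\leq CK^\varepsilon$, the result follows.
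\end{proof}

\begin{proposition}\label{propsmooth}
If $g:I\to\cH$ is $\theta$-regular and $\theta>1/2$, then $\langle Q_h(g)^2\rangle_M\leq CM^{-1-2\theta+\varepsilon}$.
\end{proposition}

\begin{proof}
The even $2$-periodic extension of $g$ is $\theta$-H\"older, so $\beta_K\leq CK^{-\theta}$ by \eqref{betaK}. For $\varepsilon<\theta-1/2$, the sum in Lemma \ref{lemfourier} is at most $CM^{1/2-\theta+\varepsilon}$. Square and rename $\varepsilon$.
\end{proof}

\section{A large sieve bound for rough noises}

For $\theta\leq1/2$ the sum just used diverges. We decompose $g$ into step functions instead.

\begin{lemma}\label{lemsteps}
Let $g$ satisfy \eqref{regular} with $c=1$. There are functions $u_m$, $m\geq0$, such that $u_m$ is constant on each member of a partition of $I$ into at most $2^{m+1}$ intervals, and
\[
  \sup\|u_m\|\leq2\cdot2^{-m\theta},\qquad\sup\Big\|g-g(0)-\sum_{m=0}^nu_m\Big\|\leq2^{-n\theta}.
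\]
\end{lemma}

\begin{proof}
The level sets of $t\mapsto\lfloor2^mA(t)\rfloor$ form nested partitions of $I$ into at most $2^m+1$ intervals. On each of them, $g$ oscillates by at most $2^{-m\theta}$. Let $g_m$ be equal, on each such interval, to the value of $g$ at one of its points. Take $u_0=g_0-g(0)$ and $u_m=g_m-g_{m-1}$.
\end{proof}

The next lemma is the key estimate. It does not depend on the lengths or on the positions of the intervals. The spacing of Farey fractions enters as it does in Gallagher's proof of the large sieve inequality \cite{Ga}.

\begin{lemma}\label{lemsieve}
Let $u=\sum_{i=1}^nz_i\mathbf 1_{J_i}$, with disjoint intervals $J_i\subset I$ and $z_i\in\cH$. Then
\[
  \sum_{M\leq N<2M}Q_{1/N}(u)^2\leq CM^{-1+\varepsilon}\sum_{i=1}^n\|z_i\|^2,
\]
where $C$ depends only on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $U=\sum\|z_i\|^2$. Extend $u$ and the indicator functions by zero to $[0,2)$, and then periodically. Put $\delta=1/(4M^2)$ and
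\[
  v(t)=\frac1\delta\int_0^\delta u(t+s)\dd s,\qquad w=v-u.
\]
At most two intervals contribute to an increment of $u$. Hence
\begin{equation}\label{twoterms}
  \|u(t+s)-u(t)\|^2\leq2\sum_i\|z_i\|^2\,|\mathbf 1_{J_i}(t+s)-\mathbf 1_{J_i}(t)|.
\end{equation}

We first treat $v$. The integral of \eqref{twoterms} over a period is at most $4sU$, so $\beta_K(u)^2\leq U/K$. Averaging multiplies $c_\lambda$ by a number of modulus at most $\min\{1,1/(|\lambda|\delta)\}$. Lemma \ref{lemfourier} therefore applies to $v$ and gives
\begin{equation}\label{vbound}
  \sum_{M\leq N<2M}Q_{1/N}(v)^2\leq\frac{CU}M\Big(\sum_KK^\varepsilon\min\Big\{1,\frac1{K\delta}\Big\}\Big)^2\leq CM^{-1+4\varepsilon}U.
\end{equation}

Next we treat $w$. For $t\in I$ we have $\|\int_0^tw(s)\dd s\|\leq\delta\sup\|u\|\leq\delta U^{1/2}$, so
\[
  Q_{1/N}(w)\leq\delta U^{1/2}+\frac1N\sum_{j=0}^N\|w(j/N)\|.
\]
Let $W_b$ be the sum of $\|w(x)\|^2$ over the fractions $x\in I$ with reduced denominator $b$. There are at most $2b$ of them. Sorting the nodes by reduced denominator, we find
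\[
  \Big(\sum_{j=0}^N\|w(j/N)\|\Big)^2\leq\Big(\sum_{b\mid N}(2bW_b)^{1/2}\Big)^2\leq2\,\mathsf d(N)\sum_{b\mid N}bW_b.
\]
Each $b$ has at most $2M/b$ positive multiples below $2M$. Thus
\begin{equation}\label{wbound}
  \sum_{M\leq N<2M}Q_{1/N}(w)^2\leq2M\delta^2U+CM^{-1+\varepsilon}\sum_{b<2M}W_b.
\end{equation}
Distinct fractions $x\in I$ with denominators below $2M$ are more than $\delta$ apart. For $0\leq s\leq\delta$, the intervals $[x,x+s]\subset[0,5/4]$ are therefore disjoint, and at most two of them contain an endpoint of a given $J_i$. By \eqref{twoterms}, $\sum_x\|u(x+s)-u(x)\|^2\leq4U$. Averaging in $s$ and using Jensen's inequality, we get $\sum_{b<2M}W_b\leq4U$. Now combine \eqref{vbound} and \eqref{wbound}.
\end{proof}

\begin{proposition}\label{proprough}
If $g:I\to\cH$ is $\theta$-regular and $\theta\leq1/2$, then
\[
  \sum_{M\leq N<2M}Q_{1/N}(g)^{1/\theta}\leq CM^{-1+\varepsilon}.
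\]
\end{proposition}

\begin{proof}
Let $q=1/\theta\geq2$, normalize $c=1$, and take the functions $u_m$ of Lemma \ref{lemsteps}. From $Q_h(u_m)\leq4\cdot2^{-m\theta}$ and Lemma \ref{lemsieve},
\[
  \sum_{M\leq N<2M}Q_{1/N}(u_m)^q\leq C\,2^{-m\theta(q-2)}\,M^{-1+\varepsilon}\,2^{m(1-2\theta)}=CM^{-1+\varepsilon},
\]
uniformly in $m$. Stop the decomposition at $n=2\log_2M$. The remainder is bounded by $M^{-2\theta}$, so the corresponding sum for it is at most $2^qM^{-1}$. Minkowski's inequality in $\ell^q$ combines these $n+2$ terms at the cost of a power of $\log(2M)$.
\end{proof}

\section{Strong convergence for most numbers of steps}

We can now prove the doubling of the order.

\begin{theorem}\label{thmN}
Assume Standing Hypothesis \ref{hyp}, and let $q=\max\{2,1/\theta\}$. Use the Euler or the Heun method if $\theta\leq1/2$, and the Heun method if $\theta>1/2$. Then, for every $\varepsilon>0$,
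\begin{equation}\label{mainN}
  \sum_{N\geq1}\big(N^{\theta-\varepsilon}\err_2(1/N)\big)^q<\infty.
\end{equation}
Consequently, for every $p\geq\theta$,
\begin{equation}\label{count}
  \#\{N\leq M:\ \err_2(1/N)>N^{-p}\}\leq CM^{q(p-\theta)+\varepsilon},
\end{equation}
and there is a set of integers of natural density one along which
\[
  \err_2(1/N)\leq N^{-\min\{2\theta,\,\theta+1/2\}+o(1)}.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lemG}, Propositions \ref{propsmooth} and \ref{proprough} apply to $G$ in $L^2(\Omega)$. In both ranges of $\theta$ they give
\[
  \sum_{M\leq N<2M}Q_{1/N}(G)^q\leq CM^{-q\theta+\varepsilon}.
\]
Let $p_*=\theta+1/q=\min\{2\theta,\theta+1/2\}$. The additional term in Proposition \ref{propbasic} is at most $CN^{-p_*}$, so the same bound holds for $\err_2(1/N)$. Multiplying by $M^{q(\theta-\varepsilon)}$ and summing over the powers of $2$ proves \eqref{mainN}. The left side of \eqref{count} is at most $\sum_{N\leq M}(N^p\err_2(1/N))^q$, so \eqref{count} follows.

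By \eqref{count}, the increasing sets $B_n=\{N:\err_2(1/N)>N^{-p_*+1/n}\}$ have density zero. Choose $N_1<N_2<\cdots$ such that $\#(B_n\cap[1,N])\leq N/n$ for all $N\geq N_n$. The complement of $\bigcup_n(B_n\cap[N_n,N_{n+1}))$ is the required set.
\end{proof}

The theorem allows about $M^\kappa$ meshes of size $M$ to have order only $\theta+\kappa/q$. Conversely, any prescribed family of that many meshes can be made this bad. The examples use the equation
\begin{equation}\label{model}
  \frac{\mathrm dX_t}{\mathrm dt}=Y_t,\qquad X_0=0,
\end{equation}
in $\mathbb C=\R^2$, for which the two methods reduce to the rectangle rule and the trapezoidal rule. Below, $\xi_1,\xi_2,\ldots$ are independent symmetric random signs. Since $\E[|W|]\geq|\E[\xi_nW]|$, the strong error is at least the modulus of the coefficient of any $\xi_n$ in the error at any node.

\begin{proposition}\label{propsharp}
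Let $0<\theta\leq1$ and $0\leq\kappa\leq1$. For each $m\geq1$, let $S_m$ be any set of $\lceil2^{\kappa m}\rceil$ integers in $[2^m,2^{m+1})$. There is a noise, $\theta$-H\"older in mean square, for which both methods applied to \eqref{model} satisfy
\[
  \err_1(1/N)\geq c\,N^{-\theta-\kappa/q}(\log N)^{-2},\qquad N\in\textstyle\bigcup_mS_m.
\]
\end{proposition}

\begin{proof}
Let $\theta\leq1/2$. Let $\Lambda_m$ be the set of all nodes of the meshes with $N\in S_m$, and put
\[
  y_m(t)=\dist(t,\Lambda_m)^\theta,\qquad Y_t=\sum_{m\geq1}m^{-2}\xi_my_m(t).
\]
Each $y_m$ is $\theta$-H\"older with constant $1$. For $N\in S_m$, both rules give the value $0$ for $y_m$. The set $\Lambda_m$ divides $I$ into at most $2^{m+1}\#S_m$ intervals, of lengths $l_i$, say. By convexity,
\[
  \int_0^1y_m(t)\dd t=c\sum_il_i^{1+\theta}\geq c\,(2^{m+1}\#S_m)^{-\theta}.
\]
This is the desired bound, since $1/q=\theta$.

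For $\theta\geq1/2$, take a jointly measurable version of
\begin{equation}\label{series}
  Y_t=\sum_{m\geq1}m^{-1}2^{-m\theta}(\#S_m)^{-1/2}\sum_{n\in S_m}\xi_n\chi_n(t).
\end{equation}
Orthogonality and $|\chi_n(t)-\chi_n(s)|\leq C(n|t-s|)^\theta$ show that it is $\theta$-H\"older in mean square. With $N$ steps, both rules give the value $1$ for $\chi_N$, whose integral is $0$. For $N\in S_m$, the coefficient of $\xi_N$ in the final error thus has modulus $m^{-1}2^{-m\theta}(\#S_m)^{-1/2}$.
\end{proof}

\begin{remark}
The choice $\kappa=1$ shows that the order $\min\{2\theta,\theta+1/2\}$ cannot be improved, not even along a subsequence. The choice $S_m=\{2^m\}$ shows that the customary meshes $N=2^m$ can all be exceptional, with order only $\theta$.
\end{remark}

\section{Strong convergence for almost every step size}

Let $\mu(\sigma)$ be the infimum of the numbers $\alpha\geq0$ such that $\zeta(\sigma+\ii\tau)=O(|\tau|^\alpha)$ as $|\tau|\to\infty$. This function is convex and nonincreasing, vanishes for $\sigma\geq1$, and equals $1/2-\sigma$ for $\sigma\leq0$ \cite[Section 5.1]{Ti}. It is therefore strictly decreasing where it is positive. For $\theta>0$, we define $\rho(\theta)>0$ by
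\[
  \mu(1-\rho(\theta))=\theta.
\]
Then $\rho(\theta)=\theta+1/2$ for $\theta\geq1/2$, and $\rho(\theta)<1$ for $\theta<1/2$. We also need the identity \cite[(2.1.5)]{Ti}
\begin{equation}\label{zeta}
  \zeta(s)=-s\int_0^\infty\{x\}\,x^{-s-1}\dd x,\qquad0<\operatorname{Re}s<1,
\end{equation}
where $\{x\}$ is the fractional part of $x$. The following lemma takes the place of Lemma \ref{lemsieve}.

\begin{lemma}\label{lemmuntz}
Let $0<p<1$ and $\mu(1-p)<\alpha<1/2$. If $u:I\to\cH$ is constant on each member of a partition of $I$ into $n$ intervals, then
\[
  \Big(\int_0^1\big(h^{-p}Q_h(u)\big)^2\,\frac{\mathrm dh}h\Big)^{1/2}\leq Cn^\alpha\log(2n)\sup\|u\|,
\]
where $C$ depends only on $p$ and $\alpha$.
\end{lemma}

\begin{proof}
Write $u=\sum_{i=1}^nz_i\mathbf 1_{J_i}$, with the intervals ordered from left to right. Let $a_i\leq b_i$ be the endpoints of $J_i$. Put $\sigma=1-p$ and $w_i=\int_{J_i}t^{2\sigma-1}\dd t$, so that $\sum w_i=1/(2\sigma)$. For a set $B$ of indices, let $u_B=\sum_{i\in B}z_i\mathbf 1_{J_i}$, which vanishes for $t>1$, and let
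\[
  R_B(h)=h\sum_{j\geq1}u_B(jh)-\int_0^1u_B(t)\dd t.
\]
We claim that
\begin{equation}\label{additive}
  \int_0^\infty h^{-2p}\|R_B(h)\|^2\,\frac{\mathrm dh}h\leq C\sum_{i\in B}\|z_i\|^2w_i^{1-2\alpha}.
\end{equation}

Except for countably many $h$, we have $R_B(h)/h=\sum_{i\in B}z_i(\{a_i/h\}-\{b_i/h\})$. This function is bounded, and it is $O(1/h)$ at infinity. By \eqref{zeta}, its Mellin transform at $s=\sigma+\ii\tau$ is
\[
  \int_0^\infty\frac{R_B(h)}h\,h^{s-1}\dd h=\zeta(s)\sum_{i\in B}z_i\frac{b_i^s-a_i^s}s=\zeta(s)\int_\R V(x)e^{\ii\tau x}\dd x,
\]
where $V=\sum_{i\in B}z_i\phi_i$ and $\phi_i(x)=e^{\sigma x}\mathbf 1_{J_i}(e^x)$. Since $\alpha>\mu(\sigma)$,
\[
  |\zeta(\sigma+\ii\tau)|^2\leq C(1+|\tau|)^{2\alpha}\leq C+C\int_0^1|e^{\ii\tau\eta}-1|^2\eta^{-1-2\alpha}\dd\eta.
\]
Using Plancherel's identity twice, we bound the left side of \eqref{additive} by
\[
  C\|V\|_{L^2}^2+C\int_0^1\|V(\cdot+\eta)-V\|_{L^2}^2\,\eta^{-1-2\alpha}\dd\eta.
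\]
The functions $\phi_i$ live on disjoint intervals, take values in $[0,1]$, have total variation at most $2$, and satisfy $\|\phi_i\|_{L^2}^2=w_i$. Hence $\|V\|_{L^2}^2=\sum_{i\in B}\|z_i\|^2w_i$ and, as in \eqref{twoterms},
\[
  \|V(\cdot+\eta)-V\|_{L^2}^2\leq2\sum_{i\in B}\|z_i\|^2\min\{4w_i,2\eta\}.
\]
Integration in $\eta$ proves \eqref{additive}.

To handle the maximum in $Q_h$, we use the Rademacher--Menshov argument. Suppose that $t_j\in J_l$. Then $T_j(u)$ differs from $R_{\{1,\ldots,l-1\}}(h)$ by the term $h(u(0)-u(t_j))/2$ and by the contribution of the single interval $J_l\cap[0,t_j]$. Each has norm at most $h\sup\|u\|$. The set $\{1,\ldots,l-1\}$ is a disjoint union of dyadic blocks of indices, at most one of each size. Therefore
\[
  Q_h(u)^2\leq Ch^2\sup\|u\|^2+C\log(2n)\sum_B\|R_B(h)\|^2,
\]
where $B$ runs over the dyadic blocks in $\{1,\ldots,n\}$. The first term gives a finite integral because $p<1$. Each index belongs to at most $C\log(2n)$ blocks, and $\sum_iw_i^{1-2\alpha}\leq Cn^{2\alpha}$ by H\"older's inequality. The lemma now follows from \eqref{additive}.
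\end{proof}

For the converse, we turn large values of $\zeta$ into large quadrature errors. For real $\tau\geq1$ and integers $1\leq a<b\leq2a$, let
\[
  S(\tau,a,b)=\sum_{a\leq n<b}n^{-\ii\tau}-\int_a^bx^{-\ii\tau}\dd x.
\]

\begin{lemma}\label{lemlarge}
If $\rho(\theta)<p<1$, then $|S(\tau,a,b)|/(\tau^\theta a^{1-p})$ is unbounded.
\end{lemma}

\begin{proof}
Suppose that it is bounded. Splitting dyadically, we see that
\[
  D(x)=\sum_{n\leq x}n^{-\ii\tau}-\int_1^xy^{-\ii\tau}\dd y
\]
satisfies $|D(x)|\leq C\tau^\theta x^{1-p}$ for $x,\tau\geq1$. The identity
\[
  \zeta(z+\ii\tau)-\frac1{z+\ii\tau-1}=z\int_1^\infty D(x)x^{-z-1}\dd x
\]
holds for $\operatorname{Re}z>1$ and extends analytically to $\operatorname{Re}z>1-p$. Thus $\mu(\sigma)\leq\theta$ for all $\sigma>1-p$. But $\mu(\sigma)>\theta$ for $1-p<\sigma<1-\rho(\theta)$, a contradiction.
\end{proof}

\begin{theorem}\label{thmreal}
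Let $0<\theta\leq1$, and choose the method as in Theorem \ref{thmN}.
\begin{enumerate}
\item Under Standing Hypothesis \ref{hyp},
\begin{equation}\label{mainreal}
  \int_0^1\big(h^{-p}\err_2(h)\big)^2\,\frac{\mathrm dh}h<\infty\qquad\text{for every }p<\rho(\theta).
\end{equation}
In particular, for almost every $h_0\in(0,1]$, we have $\err_2(2^{-n}h_0)=o(2^{-np})$ as $n\to\infty$, for all $p<\rho(\theta)$.
\item There is a noise, $\theta$-H\"older in mean square, such that, for equation \eqref{model}, for every $h_0\in(0,1]$ and for every $p>\rho(\theta)$, the sequence $2^{np}\err_1(2^{-n}h_0)$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $0<p<\rho(\theta)$. The additional term in Proposition \ref{propbasic} is at most $Ch^{\rho(\theta)}$, so it suffices to prove \eqref{mainreal} with $Q_h(G)$ in place of $\err_2(h)$. For $\theta>1/2$, this follows by summing Proposition \ref{propsmooth} over $M$. For $\theta\leq1/2$, we have $p<1$ and we can choose $\alpha$ with $\mu(1-p)<\alpha<\theta$. Decompose $G$ by Lemma \ref{lemsteps}, so that $Q_h(G)\leq\sum_mQ_h(u_m)$. By Lemma \ref{lemmuntz}, the square root of the integral is at most
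\[
  C\sum_{m\geq0}(m+1)2^{m(\alpha-\theta)}<\infty.
\]
This proves \eqref{mainreal}. Splitting $(0,1]$ into dyadic intervals, we deduce that $\sum_n(2^{np}\err_2(2^{-n}h_0))^2<\infty$ for almost every $h_0$. Now let $p$ increase to $\rho(\theta)$ along a sequence.

(2) First let $\theta<1/2$. Take numbers $p_m<1$ decreasing strictly to $\rho(\theta)$. By Lemma \ref{lemlarge}, there are $\tau_m,a_m,b_m$ with
\[
  |S(\tau_m,a_m,b_m)|\geq2^m\tau_m^\theta a_m^{1-p_m}.
\]
The left side is at most $2a_m$, so $a_m\to\infty$. Let $\varphi:I\to[0,1]$ be Lipschitz, equal to $0$ on $[0,1/8]$ and to $1$ on $[1/4,1]$. Put
\[
  y_m(t)=\tau_m^{-\theta}\varphi(t)\,t^{-\ii\tau_m},\qquad Y_t=\sum_{m\geq1}m^{-2}\xi_my_m(t).
\]
The function $y_m$ is bounded by $\tau_m^{-\theta}$ and has Lipschitz constant at most $C\tau_m^{1-\theta}$. Hence all paths of $Y$ are $\theta$-H\"older, with a common constant.

Suppose that $1/4\leq a_mh\leq1/2$, so that $[a_mh,b_mh]\subset[1/4,1]$. The error of the rectangle rule for $y_m$ on this interval has modulus
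\[
  \tau_m^{-\theta}h\,|S(\tau_m,a_m,b_m)|\geq2^{m-2}a_m^{-p_m}\geq2^{m-2}h^{p_m}.
\]
The trapezoidal rule differs from the rectangle rule by at most $h$. Looking at the coefficient of $\xi_m$ in the errors at the nodes $a_mh$ and $b_mh$, we obtain, for both methods and $m\geq3$,
\[
  \err_1(h)\geq m^{-2}2^{m-4}h^{p_m}.
\]
For all large $m$, we have $p_m<p$, and some term of the sequence $2^{-n}h_0$ lies in $[1/(4a_m),1/(2a_m)]$. This proves the claim for $\theta<1/2$.

For $\theta\geq1/2$, use the noise \eqref{series} with $\kappa=1$. Given $h\leq1/12$, let $n$ be an integer nearest to $1/h$ and let $j=\lfloor1/(3h)\rfloor$, so that $1/4\leq t_j\leq1/3$. For $i\leq j$,
\[
  \operatorname{Re}\chi_n(t_i)=\cos\big(2\pi(n-1/h)t_i\big)\geq1/2.
\]
Both rules for $\chi_n$ on $[0,t_j]$ thus have real part at least $1/8$, whereas the integral has modulus at most $1/(\pi n)<1/16$. Therefore $\err_1(h)\geq ch^{\theta+1/2}/\log(1/h)$.
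\end{proof}

\begin{remark}
The Lindel\"of hypothesis is the statement $\mu(1/2)=0$. By convexity and continuity, it holds if and only if $\mu(\sigma)=1/2-\sigma$ for all $0<\sigma<1/2$. By Theorem \ref{thmreal}, it is therefore \emph{equivalent} to the following statement: for every $\theta<1/2$ and every problem satisfying Standing Hypothesis \ref{hyp}, the Euler method has every order $p<\theta+1/2$ along $2^{-n}h_0$, for almost every $h_0$.
\end{remark}

\begin{remark}
Bourgain \cite{Bo} proved that $\mu(1/2)\leq13/84$. Together with convexity, this gives, unconditionally,
\[
  2\theta<\min\Big\{\frac{42\theta}{13},\frac{42\theta+8}{29}\Big\}\leq\rho(\theta)\leq\theta+\frac12,\qquad0<\theta<\frac12.
\]
A recent preprint \cite{OA} asserts that $\zeta$ has no zeros with $\operatorname{Re}s>7/8$. By the argument of \cite[Section 14.2]{Ti} and the functional equation, this would give $\mu(7/8)=0$ and $\mu(1/8)=3/8$. One would then have $\rho(\theta)=\theta+1/2$ for all $\theta\geq3/8$, and $\rho(\theta)>1/8$ however small $\theta$ is. None of our theorems depends on that preprint.
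\end{remark}

\section{Noises with stationary increments}

In the example for $\theta<1/2$ above, the frequency of $t^{-\ii\tau}$ changes with time. When the increments are stationary, different frequencies are orthogonal and the zeta function plays no role. To use this for a nonlinear $f$, we regard the point mass at $Y_t$ as a curve in a Hilbert space. For fractional Brownian motion, related quadrature estimates have been obtained by Fourier methods in \cite{Al} and by stochastic sewing in \cite{BDG}. Apart from moment bounds, the argument below uses only the law of a single increment.

\begin{theorem}\label{thmstat}
Assume Standing Hypothesis \ref{hyp} with $A(t)=t$. Let $r>(k+3)/2$ be an integer, and let $f$ be of class $C^{r+2}$, with derivatives of at most polynomial growth. Suppose that the noise is c\`adl\`ag and defined for all $t\geq0$, that the law of $Y_t-Y_s$, $s\leq t$, depends only on $t-s$, and that $X_0$ and $\sup_{t\in I}\|Y_t\|$ have moments of all orders.
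\begin{enumerate}
\item With the method chosen as in Theorem \ref{thmN}, the strong error $\err_1$ satisfies \eqref{mainN} with $q=2$, and \eqref{mainreal} for every $p<\theta+1/2$.
\item Suppose also that $Y_t-Y_s$ has the law of $(t-s)^HZ$, for some random vector $Z$ and some $0<H<1$. Then, for all $0<h\leq1$,
\[
  \err_1(h)\leq\begin{cases}Ch^{\min\{H+1/2,\,1\}}&\text{for the Euler method,}\\ Ch^{H+1/2}&\text{for the Heun method.}\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The measure $\mathfrak m(\mathrm d\eta)=(1+\|\eta\|^2)^{-r}\dd\eta$ on $\R^k$ is finite and has a finite third moment. Let $\cH=L^2(\mathbb P\otimes\mathfrak m)$ and $b_t=e^{\ii\eta\cdot Y_t}\in\cH$. Then $b$ is bounded, and $\|b_t-b_s\|\leq C\|Y_t-Y_s\|_{L^2}\leq C|t-s|^\theta$. We first show that
\begin{equation}\label{lift}
  Q_h(G)\leq C\big(Q_h(b)+h^{1+\theta/2}\big),
\end{equation}
with the left side computed in $L^1(\Omega)$.

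The random variable $R=1+\sup_I\|X_t\|+\sup_I\|Y_t\|$ has moments of all orders. Take $\varphi\in C_c^\infty(\R^k)$ equal to $1$ on the unit ball, and put $F_t(y)=f(t,X_t,y)\varphi(y/R)$. By Fourier inversion,
\[
  F_t(y)=\int a_t(\eta)e^{\ii\eta\cdot y}\,\mathfrak m(\mathrm d\eta),
\]
where the linear map $F_t\mapsto a_t$ is bounded from the Sobolev space $W^{r,2}(\R^k)$ to $L^2(\mathfrak m)$. Hence $G_t=F_t(Y_t)=\mathcal B(a_t,b_t)$, where $\mathcal B(a,b)=\int ab\dd\mathfrak m$ is a bounded bilinear map from $\cH^d\times\cH$ to $L^1(\Omega)$.

Along each path, $F$ is a primitive of
\[
  \dot F_t(y)=\big(\partial_tf(t,X_t,y)+D_xf(t,X_t,y)G_t\big)\varphi(y/R).
\]
The assumptions on $f$ give an exponent $n$ such that, in $W^{r,2}$,
\[
  \|F_t\|+\|\dot F_t\|\leq CR^n,\qquad\|\dot F_t-\dot F_s\|\leq CR^n\big(|t-s|+\|Y_t-Y_s\|\big).
\]
Moreover, $\E[R^{2n}\|Y_t-Y_s\|^2]\leq2\E[R^{2n+1}\|Y_t-Y_s\|]\leq C|t-s|^\theta$. Thus $a:I\to\cH^d$ has a $\theta/2$-H\"older derivative. For $t_i\leq t\leq t_{i+1}$, it follows that
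\[
  G_t=\mathcal B(a_{t_i},b_t)+(t-t_i)\mathcal B(\dot a_{t_i},b_{t_i})+O(h^{1+\theta/2})\quad\text{in }L^1(\Omega).
\]
The middle term is affine in $t$, so $\ell_i(G)=\mathcal B(a_{t_i},\ell_i(b))+O(h^{2+\theta/2})$. Summation by parts gives, for $j\geq1$,
\[
  T_j(G)=\mathcal B(a_{t_{j-1}},T_j(b))-\sum_{i=1}^{j-1}\mathcal B(a_{t_i}-a_{t_{i-1}},T_i(b))+O(h^{1+\theta/2}),
\]
which proves \eqref{lift}. Since $1+\theta/2\geq\theta+1/2$, Proposition \ref{propbasic} leaves only $Q_h(b)$ to be estimated.

The function $\Psi(y)=\int e^{\ii\eta\cdot y}\,\mathfrak m(\mathrm d\eta)$ is real and even, and has bounded continuous derivatives up to order three. The inner product
\[
  (b_t,b_s)_{\cH}=\E[\Psi(Y_t-Y_s)]=:\gamma(t-s)
\]
depends only on $t-s$.

(1) By Bochner's theorem, $\gamma(t)=\int\chi_\lambda(t)\,\Phi(\mathrm d\lambda)$ for a finite positive measure $\Phi$. For $K\geq1$,
\[
  \Phi(|\lambda|\geq K)\leq CK\int_0^{1/K}(\gamma(0)-\gamma(t))\dd t\leq CK^{-2\theta}.
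\]
Hence $|\lambda|^{2\theta-\varepsilon}$ is $\Phi$-integrable for $0<\varepsilon<\theta$. Lemma \ref{lemres} and the bound $Q_h(\chi_\lambda)\leq2$ give, for all $\lambda$,
\[
  \langle Q_h(\chi_\lambda)^2\rangle_M\leq C|\lambda|^{2\theta-\varepsilon}M^{-1-2\theta+2\varepsilon}.
\]
Since $\|T_j(b)\|^2=\int|T_j(\chi_\lambda)|^2\,\Phi(\mathrm d\lambda)\leq\int Q_h(\chi_\lambda)^2\,\Phi(\mathrm d\lambda)$, we obtain $\langle Q_h(b)^2\rangle_M\leq CM^{-1-2\theta+2\varepsilon}$ for both averages. As $\varepsilon$ is arbitrary, summation over $M$ proves the claim.

(2) We may take $\theta=H$, and $Z$ has moments of all orders. For $t>0$, we have $\gamma(t)=\E[\Psi(t^HZ)]$. Since $\Psi$ is even, $\|D\Psi(y)\|\leq C\|y\|$. The chain rule then gives
\[
  |\gamma'''(t)|\leq C\big(t^{3H-3}+t^{2H-3}+t^H\,t^{H-3}\big)\leq Ct^{2H-3},\qquad0<t\leq1.
\]
The number $(\ell_i(b),\ell_l(b))_{\cH}$ is obtained by applying $\ell_i$ in $t$ and $\ell_l$ in $s$ to $\gamma(t-s)$. This operation has norm at most $4h^2$ on continuous functions, and it annihilates the polynomials of degree two in $t-s$. For $i-l\geq2$, Taylor's formula at $(i-l)h$ therefore yields
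\[
  |(\ell_i(b),\ell_l(b))_{\cH}|\leq Ch^2\,h^3\,((i-l)h)^{2H-3}=Ch^{2+2H}(i-l)^{2H-3}.
\]
For $|i-l|\leq1$, we use $\|\ell_i(b)\|\leq Ch^{1+H}$. Because $2H-3<-1$, summing over $i,l<j$ gives $\|T_j(b)\|^2\leq Ch^{1+2H}$.
\end{proof}

\begin{remark}
Part (2) applies to fractional Brownian motion with any $0<H<1$. For smooth $f$, it confirms the order that \cite{KR} anticipated for nonlinear equations. It also shows that the Heun method goes beyond order $1$ when $H>1/2$.
\end{remark}

\section{Pathwise convergence and a dispersive example}

The estimates behind Theorems \ref{thmN} and \ref{thmreal} are deterministic, so they can be applied to one path at a time, with no moment conditions.

\begin{theorem}\label{thmpath}
Let $f$ be locally Lipschitz in $(t,x,y)$. Suppose that almost every path of the noise is $\theta$-regular and that the corresponding solution exists on $I$. Then, almost surely, the conclusions of Theorem \ref{thmN} and of Theorem \ref{thmreal}(1) hold with $\err_2(h)$ replaced by the pathwise error $\max_j\|X_{t_j}-X^h_{t_j}\|$.
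\end{theorem}

\begin{proof}
Fix such a path. It is bounded, and so is the solution. Let $\Pi$ denote the projections onto the balls of radius $1+\sup\|X_t\|+\sup\|Y_t\|$ in $\R^d$ and $\R^k$. The function $\tilde f(t,x,y)=f(t,\Pi x,\Pi y)$ and the fixed path satisfy Standing Hypothesis \ref{hyp} on a probability space with one point, and the solution is unchanged. By Proposition \ref{propbasic} and its proof, the approximations and predictors for $\tilde f$ are within $Ch^\theta$ of the solution. For $h$ below some $h_1>0$, they thus coincide with those for $f$. For $h\geq h_1$, the number of steps is bounded, and so is the error for $f$. Hence \eqref{mainN} and \eqref{mainreal} pass from $\tilde f$ to $f$.
\end{proof}

\begin{remark}
The paths of any semi-martingale have finite $p$-variation for every $p>2$ \cite{Le}, so they are $\theta$-regular for every $\theta<1/2$. For such noises, the pathwise error of the Euler method is at most $N^{-1+o(1)}$ along a random set of density one.
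\end{remark}

The roughness in time may also come from dispersion. Consider the cubic Schr\"odinger equation on the torus $\mathbb T^d$ and its Lie splitting approximation,
\begin{equation}\label{nls}
  \ii\,\partial_tu=-\Delta u+|u|^2u,\qquad u^{j+1}=e^{\ii h\Delta}\big(e^{-\ii h|u^j|^2}u^j\big),\quad u^0=u(0).
\end{equation}
We write $\|\cdot\|_r$ for the norm of $W^{r,2}(\mathbb T^d)$, which is an algebra for $r>d/2$.

\begin{theorem}\label{thmnls}
Let $r>d/2$ and $0<\beta\leq1$, and let $u\in C(I;W^{r+\beta,2}(\mathbb T^d))$ solve \eqref{nls}. Then the error $\max_j\|u(t_j)-u^j\|_r$ satisfies \eqref{mainN} and \eqref{mainreal} with $\theta=\beta/2$. In particular, it is at most $N^{-\beta+o(1)}$ along a set of $N$ of density one.
\end{theorem}

\begin{proof}
The function $v(t)=e^{-\ii t\Delta}u(t)$ solves $v'=F(t,v)$, where
\[
  F(t,v)=-\ii e^{-\ii t\Delta}\big(|e^{\ii t\Delta}v|^2e^{\ii t\Delta}v\big)
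\]
is Lipschitz in $v$ on bounded subsets of $W^{r,2}$, uniformly in $t$. In particular, $v$ is Lipschitz in time with values in $W^{r,2}$. From $\|(e^{\ii s\Delta}-1)w\|_r\leq C|s|^{\beta/2}\|w\|_{r+\beta}$, we see that $u$, and hence $|u|^2u$, is $\beta/2$-H\"older in $W^{r,2}$. Since $|u|^2u$ is bounded in $W^{r+\beta,2}$, the same is true of $G(t)=F(t,v(t))$.

The functions $v^j=e^{-\ii t_j\Delta}u^j$ satisfy $v^{j+1}=v^j+hF(t_j,v^j)+O(h^2)$ on bounded subsets of $W^{r,2}$. Let $e_j=\|v(t_j)-v^j\|_r=\|u(t_j)-u^j\|_r$. If $e_i\leq1$ for all $i<j$, the proof of Proposition \ref{propbasic} gives
\[
  e_j\leq C(Q_h(G)+h)\leq Ch^{\beta/2}.
\]
For small $h$, this holds for all $j$ by induction, and for the remaining $h$ the error is bounded. We conclude as in Theorems \ref{thmN} and \ref{thmreal}, with $\cH=W^{r,2}(\mathbb T^d)$.
\end{proof}

\begin{remark}
Under the same assumptions, the low-regularity integrator of \cite{OS} has order $\beta$ for all small steps, while the standard bound for Lie splitting has order $\beta/2$. By Theorem \ref{thmnls}, any loss of order below $\beta$ is confined to a set of $N$ of density zero. For $\beta<1$ and almost every initial step $h_0$, Lie splitting even has every order below $\rho(\beta/2)$, which is larger than $\beta$.
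\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} R.~Altmeyer. Approximation of occupation time functionals. \emph{Bernoulli}, 27(4):2714--2739, 2021.

\bibitem{BD} L.~B\'aez-Duarte. A general strong Nyman--Beurling criterion for the Riemann hypothesis. arXiv:math/0505453, 2005.

\bibitem{Ba} N.~S. Bakhvalov. An estimate of the mean remainder term in quadrature formulae. \emph{Zh. Vychisl. Mat. Mat. Fiz.}, 1:64--77, 1961.

\bibitem{Bo} J.~Bourgain. Decoupling, exponential sums and the Riemann zeta function. \emph{J. Amer. Math. Soc.}, 30(1):205--224, 2017.

\bibitem{BDG} O.~Butkovsky, K.~Dareiotis, and M.~Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields}, 181:975--1034, 2021.

\bibitem{Ga} P.~X. Gallagher. The large sieve. \emph{Mathematika}, 14:14--20, 1967.

\bibitem{GK} L.~Gr\"une and P.~E. Kloeden. Pathwise approximation of random ordinary differential equations. \emph{BIT}, 41(4):711--721, 2001.

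\bibitem{HK} X.~Han and P.~E. Kloeden. \emph{Random Ordinary Differential Equations and Their Numerical Solution}. Springer, 2017.

\bibitem{JN} A.~Jentzen and A.~Neuenkirch. A random Euler scheme for Carath\'eodory differential equations. \emph{J. Comput. Appl. Math.}, 224(1):346--359, 2009.

\bibitem{KR} P.~E. Kloeden and R.~M.~S. Rosa. Strong order-one convergence of the Euler method for random ordinary differential equations driven by semi-martingale noises. arXiv:2306.15418, 2023.

\bibitem{KKNU} P.~Kritzer, F.~Y. Kuo, D.~Nuyens, and M.~Ullrich. Lattice rules with random $n$ achieve nearly the optimal $\mathcal O(n^{-\alpha-1/2})$ error independently of the dimension. \emph{J. Approx. Theory}, 240:96--113, 2019.

\bibitem{KW} R.~Kruse and Y.~Wu. Error analysis of randomized Runge--Kutta methods for differential equations with time-irregular coefficients. \emph{Comput. Methods Appl. Math.}, 17(3):479--498, 2017.

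\bibitem{Le} D.~L\'epingle. La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrsch. Verw. Gebiete}, 36:295--316, 1976.

\bibitem{OA} OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{OS} A.~Ostermann and K.~Schratz. Low regularity exponential-type integrators for semilinear Schr\"odinger equations. \emph{Found. Comput. Math.}, 18:731--755, 2018.

\bibitem{Ti} E.~C. Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}. Second edition, revised by D.~R. Heath-Brown. Oxford University Press, 1986.

\bibitem{WCHK} P.~Wang, Y.~Cao, X.~Han, and P.~E. Kloeden. Mean-square convergence of numerical methods for random ordinary differential equations. \emph{Numer. Algorithms}, 87(1):299--333, 2021.

\end{thebibliography}

\end{document}
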